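# Opening the Black Box: Exact Petrov Type-I Black Holes via Three Gravitational Waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** The AInstein neural network recently produced approximately Ricci-flat metrics, on a truncated Penrose domain, which are of Petrov type I and have a trapped interior. Metrics with both properties are proved here to exist exactly. For any compact region of the maximally extended Schwarzschild manifold, we construct smooth vacuum spacetimes, evolving from asymptotically flat data, whose speciality index is as close to $0$ as desired at every point of the region. They are therefore algebraically general outside, on, and inside the horizon. The metrics converge to Schwarzschild in $C^{1,\alpha}$ with bounded curvature, and so inherit its trapped surfaces. They are built from three high-frequency waves whose amplitudes move along a logarithmic spiral. A Chern class argument then shows that the convergence cannot be improved to $C^2$, and that the region cannot reach infinity under Schwarzschild asymptotics.

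## I. Introduction

A basic question in general relativity is which geometries are permitted by the vacuum equation

$$R_{\mu\nu}=0. \tag{1}$$

The curvature of a solution is carried by its Weyl tensor, whose algebraic structure is recorded by the Petrov type [1]. A generic Weyl tensor is of type I, and the other types are cut out by the vanishing of one complex discriminant. The zeros of a complex function on a four-manifold typically form surfaces which survive small perturbations. Genericity therefore does not produce spacetimes which are of type I *everywhere* in a given region.

For black holes this is a real difficulty. The Kerr family is of type D. The distorted black holes of [2] are not asymptotically flat in vacuum, and like every vacuum solution they are algebraically special on any non-expanding horizon [3]. For recent explicit families, type I has been checked at sampled exterior points [4]. Numerical relativity measures the departure from algebraic speciality with the index $\mathcal S$ of [5], which equals $1$ for Kerr. Even the radiation field has degenerate directions, as a consequence of the Poincaré–Hopf theorem [6].

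Machine learning has opened a different route to solutions of Equation (1) [7–9]. In particular, Hirst, Schettini Gherardini and Stapleton [7] trained the AInstein network on a compact part of the Schwarzschild Penrose diagram, and obtained type-I black-hole candidates. These have $\mathcal S\simeq2$, a target described there as an arbitrary choice, and $97$–$99\%$ of their interior samples are trapped. Their Einstein loss is about $6$–$7\times10^{-2}$ and no asymptotic condition is imposed, so the existence of exact counterparts was left open.

This work proves that exact type-I vacuum black holes exist on the domain of [7], and on every larger compact part of the diagram (Theorem 1). The Einstein residual is zero, the type-I property holds at every point, and the initial data are asymptotically flat. Our solutions have $\mathcal S\simeq0$, as far from the special value as the target of [7]. We do not reproduce that particular target, nor the horizon curvature normalisation used with it. As in [7], a black hole is identified by its trapped surfaces. Theorem 2 gives the topological obstruction which makes the result sharp.

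The analytic tool is nonlinear geometric optics, introduced for Equation (1) in [10] and made rigorous in [11–13]. The multiphase theorem of [13] concerns backgrounds close to Minkowski space, so we prove the version needed here, for weaker waves on Schwarzschild, in Appendix A. The use of mean-zero loops which avoid a forbidden set comes from convex integration [14]. That method does not apply directly, because the amplitude of a wave is transported along its rays and cannot be chosen pointwise. The new ingredient is a configuration of waves which avoids the discriminant along entire rays and for all phases.

## II. Theoretical Prerequisites

### A. The Penrose Domain

Let $\mathcal P=\{|T|<\pi/4,\ |T|+|X|<\pi/2\}$. The maximally extended Schwarzschild metric of mass $m>0$ on $\mathcal P\times S^2$ is

$$g_0=\mathcal F(T,X)\,(-dT^2+dX^2)+r(T,X)^2(d\theta^2+\sin^2\theta\,d\varphi^2),$$

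where $\mathcal F$ and $r$ are smooth and positive, and $r=2m$ on $T=\pm X$. Following [7], $B_{\rm I}$ and $B_{\rm III}$ denote the exteriors, and $B_{\rm II}$ and $B_{\rm IV}$ the future and past interiors. The sphere at fixed $(T,X)$ is called a fibre. Unless stated otherwise, $\nabla$, $\Box$ and inner products refer to $g_0$.

The Cauchy surface $\Sigma=\{T=0\}$ has two ends and carries the data $(\gamma_0,0)$. We call data $(\gamma,K)$ on $\Sigma$ *asymptotically flat* if $\gamma-\gamma_0=O(\rho^{-3/4})$ and $K=O(\rho^{-7/4})$ in each end. Here $\rho$ is the isotropic radius, and each derivative gains one power of $\rho^{-1}$.

Fix a compact set $\mathcal K=\mathcal P_c\times S^2$ with $\mathcal P_c\subset\mathcal P$. It lies in the interior of a lens

$$\mathcal D=\{|T|\le T_1,\ |X|+\kappa|T|\le X_1\}\times S^2,\qquad T_1<\tfrac\pi4,\quad \kappa>1,\quad \kappa T_1<X_1<\tfrac\pi2 .$$

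The faces of $\mathcal D$ are spacelike, and a causal curve followed from a point of $\mathcal D$ towards $\Sigma$ stays in $\mathcal D$.

### B. Petrov Classes and Weyl Invariants

Let $\Lambda^+$ be the three-dimensional complex space of self-dual bivectors, with bilinear form $\langle Z,Z'\rangle=\frac12Z_{ab}Z'^{ab}$. The Weyl tensor acts on it by $(QZ)_{ab}=\frac12C_{abcd}Z^{cd}$, and $Q$ is symmetric and trace-free. Define

$$I=\tfrac12\operatorname{tr}Q^2,\qquad J=\tfrac16\operatorname{tr}Q^3,\qquad \mathcal S=\frac{27J^2}{I^3}.$$

The Petrov type is I precisely when $Q$ has three distinct eigenvalues, that is, when $I^3\ne27J^2$ [1]. In particular, $I\neq0$ and $|\mathcal S|<1$ together imply type I. The Schwarzschild operator $Q_0$ has eigenvalues $(2,-1,-1)\,m/r^3$.

### C. Trapped Surfaces

A fibre is future trapped if both of its future null expansions are negative. It is past trapped if both are positive, and untrapped if they have opposite signs. The diagnostic used in [7] is $\Xi=g^{\mu\nu}\partial_\mu R\,\partial_\nu R$, where $4\pi R^2$ is the area of the fibre.

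For $g_0$ one has $\Xi=1-2m/r$. Its fibres are future trapped in $B_{\rm II}$, past trapped in $B_{\rm IV}$, and untrapped in the exteriors. These quantities involve only one derivative of the metric, whereas the Petrov type involves two. The construction exploits this gap.

## III. The Three-Wave Construction

### A. Warm up – Superposing Null Curvatures

Let $u$ be an optical function on $\mathcal D$, so that $k=\nabla u$ is null and non-zero. Its integral curves, called rays, are null geodesics. A *wave* is a pair $(u,E)$, where $E$ is a smooth complex symmetric tensor satisfying

$$2\nabla_kE+(\Box u)E=0. \tag{2}$$

We also require that at each point $E=c\,v\otimes v$, with $v\cdot v=v\cdot k=0$ and with $Z=k\wedge v$ self-dual. The wave has the associated type-N Weyl operator $N=c\,Z\langle Z,\cdot\,\rangle$, which depends only on $k$ and $E$.

**Lemma 1.** *Let $Q=\sum_{j=1}^3c_jZ_j\langle Z_j,\cdot\,\rangle$ with $\langle Z_j,Z_j\rangle=0$, and put $x_{ij}=c_ic_j\langle Z_i,Z_j\rangle^2$. Then*

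$$I=x_{12}+x_{13}+x_{23},\qquad J^2=x_{12}\,x_{13}\,x_{23}. \tag{3}$$

*Proof.* In the traces of $Q^2$ and $Q^3$, every term with a repeated index contains a factor $\langle Z_j,Z_j\rangle=0$. Hence $\operatorname{tr}Q^2=2\sum_{i<j}x_{ij}$ and $\operatorname{tr}Q^3=6c_1c_2c_3\langle Z_1,Z_2\rangle\langle Z_2,Z_3\rangle\langle Z_3,Z_1\rangle$. ∎

Two non-zero null elements of $\Lambda^+$ are orthogonal only when they are proportional. Thus $\langle Z_i,Z_j\rangle\ne0$ whenever $k_i$ and $k_j$ are not parallel, and two such waves give $\mathcal S=0$ wherever both are present.

However, the amplitude of a nearly radial wave is a section of a non-trivial line bundle over each fibre, so it must vanish somewhere. A third wave is needed to cover these places, and it must never cancel the other two in $I$.

### B. Wave Architecture

Take the outgoing and ingoing optical functions $u_1=T-X$ and $u_3=T+X$. Let $u_2$ be the optical function close to $u_1$ with

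$$u_2|_\Sigma=-X+\delta\cos\theta .$$

For $\delta=0$, the map sending $(T,y)$ to the point at time $T$ on the ray from $y\in\Sigma$ is a diffeomorphism onto a neighbourhood of $\mathcal D$. It remains so for small $\delta>0$, and the method of characteristics then gives $u_2$ smoothly on $\mathcal D$.

Put $z=\cos\theta$, and let $z_2$ be the value of $z$ at the point where the $u_2$-ray meets $\Sigma$. Fix $\delta>0$ so small that $|z_2-z|\le\frac14$ and $k_2$ is nowhere parallel to $k_3$. A $u_2$-ray has conserved angular momentum $\delta(1-z_2^2)^{1/2}$. Therefore $k_2$ is not parallel to $k_1$ on the compact set

$$\mathcal O=\{z\ge-\tfrac12,\ z_2\le\tfrac12\}\subset\mathcal D,$$

since there $-\frac34\le z_2\le\frac12$.

Away from the axis, let $e_\theta,e_\varphi$ be the unit angular vectors, and set

$$v_1=\tfrac1{\sqrt2}(e_\theta+ie_\varphi),\qquad v_3=-\bar v_1 .$$

These vectors are parallel along the respective radial rays. We orient spacetime so that $k_1\wedge v_1$, and hence $k_3\wedge v_3$, is self-dual.

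On $\Sigma$, obtain $v_2$ from $v_1$ by the smallest spatial rotation taking the direction of $k_1$ to that of $k_2$. This rotation fixes $e_\varphi$ and is smooth at the poles. Extend $v_2$ by parallel transport along the $u_2$-rays.

All rays lie in the totally geodesic hypersurfaces $\varphi=\text{const}$, along which $e_\varphi$ is parallel. Hence $v_j=(f_j+ie_\varphi)/\sqrt2$ with $f_j$ real and orthogonal to $e_\varphi$. For $Z_j=k_j\wedge v_j$ it follows that

$$\langle Z_i,Z_j\rangle=\tfrac12\big[(k_i\cdot k_j)(f_i\cdot f_j-1)-(k_i\cdot f_j)(k_j\cdot f_i)\big]\in\mathbb R. \tag{4}$$

The vectors $e^{i\varphi}v_1$, $e^{i\varphi}v_2$ and $e^{-i\varphi}v_3$ extend smoothly across the northern axis. The same holds across the southern axis with $\varphi$ replaced by $-\varphi$.

Let $\alpha_j>0$ solve $2k_j(\alpha_j)+(\Box u_j)\alpha_j=0$ with $\alpha_j|_\Sigma=1$, and define

$$p_{ij}=\alpha_i\alpha_j\langle Z_i,Z_j\rangle^2 .$$

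By Equation (4), $p_{ij}$ equals its own modulus. It therefore extends continuously to the axis, and is positive wherever $k_i$ and $k_j$ are not parallel. By compactness there is $L\ge1$ such that

$$L^{-1}\le p_{13},\,p_{23}\le L\ \text{ on }\mathcal D,\qquad L^{-1}\le p_{12}\le L\ \text{ on }\mathcal O. \tag{5}$$

### C. Profile Generation

The profile of a high-frequency wave must have zero mean, which normally causes destructive interference. A slowly turning logarithmic spiral avoids this. Set

$$\epsilon=\frac{\pi}{2\log(2L^2)},$$

and write $a^{1+i\epsilon}=a\,e^{i\epsilon\log a}$, with $0^{1+i\epsilon}=0$.

**Lemma 2.** *(a) For $p,q\in[L^{-1},L]$ and $a,b\ge0$,*

$$|p\,a^{1+i\epsilon}+q\,b^{1+i\epsilon}|\ge\tfrac12\max(pa,qb).$$

*(b) There is a smooth, positive, $2\pi$-periodic function $W$ such that $W^{1+i\epsilon}$ has zero mean.*

*Proof.* (a) If one of $pa,qb$ is at least twice the other, use the triangle inequality. Otherwise $|\log(a/b)|\le\log(2L^2)$, so the angle between the two terms is at most $\pi/2$.

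(b) Let $j_0$ be the first positive zero of the Bessel function $J_0$, as in the corrugations of [15]. Define $\psi(t)=C\int_0^te^{-(j_0/\epsilon)\cos s}\,ds$, with $C$ chosen so that $\psi(2\pi)=2\pi$, and put $W(\psi(t))=e^{(j_0/\epsilon)\cos t}$. Then

$$\int_0^{2\pi}W^{1+i\epsilon}\,d\psi=C\int_0^{2\pi}e^{ij_0\cos t}\,dt=2\pi CJ_0(j_0)=0.\qquad∎$$

Let $\beta(s)=e^{-1/s}$ for $s>0$ and $\beta(s)=0$ otherwise. For a small $\tau>0$, define envelopes and windings by

$$\chi_1=\beta(z+\tfrac12),\qquad \chi_2=\beta(\tfrac12-z_2),\qquad \chi_3=\tau\beta(z^2),$$

$$s_1=1,\qquad s_2=-1,\qquad s_3=-\operatorname{sign}z .$$

Let $\zeta_j$ be a smooth cut-off which is constant along the $u_j$-rays, equals $1$ on those meeting $\mathcal K$, and is supported on rays starting in $\{|X|<X_1\}$. For a large constant $M$, set

$$E_j=M\,\zeta_j\,\chi_j^{1+i\epsilon}\,e^{2is_j\varphi}\,\alpha_j\,v_j\otimes v_j . \tag{6}$$

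These tensors are smooth. Indeed, $E_1$ vanishes near the southern axis, $E_2$ vanishes near the northern axis, and $E_3$ vanishes to infinite order at the equator. At the remaining poles the factors $e^{2is_j\varphi}$ are those found in Section III B. Equation (2) holds because $\zeta_j$, $\chi_j$ and $\varphi$ are constant along the corresponding rays.

**Proposition 3.** *For every $\eta\in(0,1]$ there are $\tau$, $M$ and a mean-zero trigonometric polynomial $\omega$ with the following property. At every point of $\mathcal K$, and for every $\psi\in\mathbb T^3$, the operator*

$$Q_0+\sum_{j=1}^3\omega(\psi_j)N_j \tag{7}$$

*has $I\ne0$ and $|\mathcal S|<\eta$.*

*Proof.* First omit $Q_0$, and take $M=1$ and $\omega=W^{1+i\epsilon}$. With $y_j=\chi_jW(\psi_j)\ge0$, the quantities of Lemma 1 are

$$x_{ij}=p_{ij}\,(y_iy_j)^{1+i\epsilon}\,e^{2i(s_i+s_j)\varphi}.$$

We work off the axis. The estimates are uniform and extend to it by continuity.

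Suppose $z\ge0$. Then $\chi_1\ge\beta(\frac12)$. If $\chi_2=0$, then $z\ge\frac14$ and so $\chi_3>0$. If $\chi_2>0$, the point lies in $\mathcal O$. In both cases

$$\mu:=\max(|x_{12}|,|x_{13}|)>0.$$

Neither $x_{12}$ nor $x_{13}$ carries an azimuthal phase. Equation (5) and Lemma 2(a) therefore give

$$|x_{12}+x_{13}|=y_1\,\big|p_{12}\,y_2^{1+i\epsilon}+p_{13}\,y_3^{1+i\epsilon}\big|\ge\tfrac12\mu .$$

The remaining term winds around the axis, but it is small:

$$|x_{23}|\le L^2\,\frac{y_3}{y_1}\,|x_{12}|\le C_0\tau\mu,\qquad C_0=\frac{L^2\max W}{\beta(\frac14)\min W}.$$

Suppose instead $z\le0$. Then $\chi_2\ge\beta(\frac14)$. If $\chi_1=0$ then $\chi_3>0$, and if $\chi_1>0$ the point lies in $\mathcal O$. Now $x_{12}$ and $x_{23}$ carry no azimuthal phase, and the same estimates hold with the labels $1$ and $2$ exchanged.

For $C_0\tau\le\frac14$, Equation (3) yields in both hemispheres

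$$|I|\ge\tfrac14\mu>0,\qquad |\mathcal S|\le\frac{27\,C_0\tau\,\mu^3}{(\mu/4)^3}=1728\,C_0\tau .$$

Choose $\tau$ so that the last bound is below $\eta$.

The conditions $I\neq0$ and $|\mathcal S|<\eta$ are open and invariant under scaling of the operator, and $\mathcal K\times\mathbb T^3$ is compact. They thus persist when $W^{1+i\epsilon}$ is replaced by a sufficiently long partial Fourier sum $\omega$, which still has zero mean. They also persist when $M^{-1}Q_0$ is added, for $M$ large. Multiplying by $M$ gives Equation (7). ∎

### D. Exact Evolution

The next statement realises the superposition in Equation (7) by solutions of the full nonlinear equations. It is proved in Appendix A.

**Proposition 4.** *Let $(u_j,E_j)$, $j=1,2,3$, be waves on $\mathcal D$ whose supports meet $\Sigma$ inside $\{|X|<X_1\}$. Suppose that $k_i$ and $k_j$ are nowhere parallel on $\operatorname{supp}E_i\cap\operatorname{supp}E_j$ for $i\ne j$. Let $\omega$ be a mean-zero trigonometric polynomial.*

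*Then there are constants $\nu_j>0$ and, for all large $\lambda$, smooth Ricci-flat Lorentzian metrics $g_\lambda$ on $\mathcal D$ with*

$$\|g_\lambda-g_0\|_{C^1}\le C\lambda^{-1},\qquad \|g_\lambda-g_0\|_{C^2}\le C .$$

*The interior of $\mathcal D$ lies in the maximal Cauchy development of smooth, complete, asymptotically flat vacuum data on $\Sigma$. The invariants $I,J$ of $g_\lambda$ differ uniformly by at most $C\lambda^{-1/2}$ from those of*

$$Q_0+\sum_{j=1}^3\omega(\lambda\nu_ju_j)N_j .$$

## IV. Results

### A. Petrov Type-I Black Holes

**Theorem 1.** *Let $m>0$ and $\eta\in(0,1]$, and let $\mathcal K=\mathcal P_c\times S^2$ for any compact $\mathcal P_c\subset\mathcal P$. For all large $\lambda$ there is a smooth Lorentzian metric $g_\lambda$ on a neighbourhood of $\mathcal K$ with the following properties.*

1. *It is exactly Ricci-flat, and is part of the maximal Cauchy development of smooth, complete, asymptotically flat vacuum data on $\mathbb R\times S^2$.*
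2. *At every point of $\mathcal K$ it has $I\ne0$ and $|\mathcal S|<\eta$. In particular, it is of Petrov type I throughout $\mathcal K$.*
3. *As $\lambda\to\infty$, $g_\lambda\to g_0$ in $C^{1,\alpha}(\mathcal K)$ for every $\alpha<1$, and the curvature stays bounded.*
4. *$\Xi\to1-2m/r$ uniformly on $\mathcal K$. For any $\sigma>0$ and all large $\lambda$, every fibre in $\mathcal K$ with $|r-2m|\ge\sigma$ is future trapped in $B_{\rm II}$, past trapped in $B_{\rm IV}$, and untrapped in $B_{\rm I}\cup B_{\rm III}$.*

*Proof.* Take the waves of Equation (6), with the parameters of Proposition 3. The supports of $E_1$ and $E_2$ overlap only inside $\mathcal O$, and $k_3$ is nowhere parallel to $k_1$ or $k_2$. Proposition 4 therefore applies, and gives property 1.

On the compact set $\mathcal K\times\mathbb T^3$, the operator in Equation (7) has $|I|$ bounded below and $\sup|\mathcal S|<\eta$. An error of size $\lambda^{-1/2}$ in $I$ and $J$ preserves both bounds for large $\lambda$, which gives property 2.

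Property 3 follows by interpolating between the $C^1$ and $C^2$ estimates. Property 4 follows from $C^1$ convergence and Section II C. ∎

These spacetimes also have apparent horizons inside the type-I region. Suppose that the fibre $(T,X)=(t,t)$, with $t>0$, lies in the interior of $\mathcal K$, and consider a thin shell $\{T=t,\ |X-t|\le\sigma\}\subset\mathcal K$. For large $\lambda$, the outward expansion is negative on its inner boundary and positive on its outer boundary. By [16], a compact initial data set with such boundaries contains a smooth marginally outer trapped surface homologous to the inner boundary.

In addition, the development has a non-compact Cauchy surface and a closed trapped surface. It is therefore future null incomplete, by Penrose's theorem [17].

The tolerance $\eta$ cannot be set to zero. If $J=0$ then $Q$ has a vanishing eigenvalue, and no type-I vacuum has this property on an open set [18].

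### B. The Topological Obstruction

Let $S$ be a spacelike two-sphere in any oriented Lorentzian four-manifold, with orthonormal timelike and spacelike normals $e_0,e_1$. Contraction with $e_0$ identifies $\Lambda^+$ with $e_0^\perp\otimes\mathbb C$, and the bilinear form with a multiple of the spatial metric. This also provides a Hermitian operator norm.

For a nowhere-zero continuous function $\Psi:S\to\mathbb C$, let $Q_\Psi$ be the operator equal to $2\Psi$ on $e_1$ and to $-\Psi$ on $TS$. On a Schwarzschild fibre, $Q_0=Q_\Psi$ with $\Psi=m/r^3$. The following statement is a finite-distance counterpart of the Poincaré–Hopf argument of [6], and uses no field equation.

**Theorem 2.** *If $\|Q-Q_\Psi\|<\frac32|\Psi|$ everywhere on $S$, then $\mathcal S=1$ at some point of $S$.*

*Proof.* Put $Q_t=Q_\Psi+t(Q-Q_\Psi)$ for $0\le t\le1$. Since $Q_\Psi$ is normal, the spectrum of $Q_t$ lies in the two disjoint open discs of radius $\frac32|\Psi|$ centred at $2\Psi$ and $-\Psi$. By continuity, these contain one and two eigenvalues respectively, counted with multiplicity.

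The second disc defines a rank-two spectral bundle over $S\times[0,1]$. As $Q_t$ is symmetric, this bundle is orthogonal to the remaining eigenline, so the bilinear form is non-degenerate on it. The base is simply connected, and hence its two null directions form line bundles $\ell^+$ and $\ell^-$. At $t=0$ these are the two null line bundles of $TS\otimes\mathbb C$, with Chern numbers $\pm2$. By homotopy invariance the same holds at $t=1$.

Suppose that the two eigenvalues of $Q$ in the second disc are distinct everywhere. As $S$ is simply connected, one of them defines a global eigenline bundle $\ell$. The two eigenlines are orthogonal and span the spectral bundle, so $\ell$ is nowhere null. The bilinear form then trivialises $\ell\otimes\ell$, giving $c_1(\ell)=0$.

But $\ell$ never coincides with $\ell^-$, so projection along $\ell^-$ is an isomorphism $\ell\to\ell^+$. This is a contradiction. At some point the eigenvalues are therefore $(2a,-a,-a)$. Here $a\ne0$ because $2a$ lies in the first disc, and so $\mathcal S=1$. ∎

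**Corollary.** *(a) Every metric sufficiently close to $g_0$ in $C^2(\mathcal K)$ has an algebraically special point on each fibre of $\mathcal K$.*

*(b) Suppose that vacuum data have an end with*

$$\gamma=\Big(1+\frac{m'}{2\rho}\Big)^4\delta_{ij}+o(\rho^{-1}),\qquad K=o(\rho^{-2}),\qquad m'\ne0,$$

*with the corresponding decay for two derivatives of $\gamma$ and one of $K$. Then every sufficiently large coordinate sphere contains an algebraically special point.*

*Proof.* In (a), $Q$ is uniformly close to $Q_0$. In (b), the electric part of the Weyl tensor is the Ricci tensor of $\gamma$ plus terms quadratic in $K$, and the magnetic part is the curl of $K$. Hence $Q=Q_\Psi+o(\rho^{-3})$ with $\Psi=m'/\rho^3$. Theorem 2 applies in both cases. ∎

Thus $C^{1,\alpha}$ cannot be replaced by $C^2$ in Theorem 1. Nor can the type-I region be the whole spacetime, if the data are to have the asymptotics in (b).

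## V. Conclusions and Outlook

This work replaces numerical evidence for type-I vacuum black holes by an existence theorem. On every compact part of the extended Schwarzschild manifold there are exact solutions with asymptotically flat data, a trapped interior, and a speciality index uniformly far from $1$. They can be arbitrarily close to Schwarzschild in the metric and its first derivatives, but never in the curvature.

The results also bear on neural searches. By Theorem 2, a candidate which is of type I everywhere must depart from the Schwarzschild form of the curvature by a definite amount on every fibre. By [3], the hypersurfaces $T=\pm X$ of an exact type-I vacuum cannot be both null and marginally trapped. The causal picture of [7] can therefore hold only up to a small displacement of the horizon, as it does in Theorem 1.

Three questions remain open. The first is whether $\mathcal S$ can be held near a value such as $2$ throughout $\mathcal K$. The second is whether the construction extends to rotating backgrounds, where the reflection symmetry behind Equation (4) is lost. The third is whether the developments have a complete future null infinity, which has not been proved here.

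## Appendix A: Derivation of the Exact Wave Solutions

This appendix proves Proposition 4. We write $f=O(\lambda^{-p})$ if, for every $l$, the $l$-th derivatives of $f$ are bounded by $C_l\lambda^{l-p}$. On $\Sigma$, only tangential derivatives are meant.

### 1. The Reduced Equations

For $g=g_0+h$, let $V^a=g^{bc}(\Gamma[g]-\Gamma[g_0])^a_{bc}$. The reduced Einstein operator is

$$\mathcal R(g):=\mathcal L_Vg-2\operatorname{Ric}(g)=g^{cd}\nabla_c\nabla_dh+A(x,h)+B(x,h)(\nabla h,\nabla h).$$

Here $A$ and $B$ are smooth, $A(x,0)=0$, and $B(x,h)$ is a quadratic form. The constraint map is

$$\Phi(\gamma,K)=\big(R(\gamma)-|K|^2+(\operatorname{tr}K)^2,\ \operatorname{div}K-d\operatorname{tr}K\big).$$

We use two standard facts. First, if $\mathcal R(g)=0$ on a lens with spacelike faces, and $\Phi=0$ and $V=0$ on $\Sigma$, then $V=0$ and $g$ is Ricci-flat [19].

Second, let $\mathcal C$ be the conformal Killing operator of $\gamma_0$, and let $H^l_b$ be the weighted Sobolev spaces encoding decay $\rho^{b}$, with $b=-\frac34$. Then

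$$\mathsf L(U,Y)=(-4\Delta_{\gamma_0}U,\ \operatorname{div}_{\gamma_0}\mathcal CY)$$

is an isomorphism $H^{l+2}_b\to H^l_{b-2}$ for every $l\ge0$ [20]. Note that $\mathsf L(U,Y)$ is the linearisation of $\Phi$ at $(\gamma_0,0)$ in the direction $(2U\gamma_0,\mathcal CY)$.

### 2. The Approximate Solution

Let $d$ be the degree of $\omega$. The restrictions of the $du_j$ to $\Sigma\cap\mathcal D$ are bounded above and below. As in [11], we may therefore choose $\nu_1\ll\nu_2\ll\nu_3$ so that on this set

$$\xi_n:=\sum_jn_j\nu_j\,du_j|_\Sigma\ne0\qquad\text{for all } n\in\mathbb Z^3\setminus\{0\}\text{ with }|n_j|\le2d. \tag{A1}$$

Replace $(u_j,E_j)$ by $(\nu_ju_j,\nu_j^{-2}E_j)$, which leaves $N_j$ unchanged.

Let $\Omega$ be the mean-zero trigonometric polynomial with $\Omega''=\omega$, and put $a_j=-4\operatorname{Re}[\Omega(\psi_j)E_j]$. We seek

$$\tilde g=g_0+\lambda^{-2}G_2+\lambda^{-3}G_3+\lambda^{-4}G_4,$$

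$$G_2=h_0(x)+\sum_ja_j,\qquad G_3=\sum_jb_j(x,\psi_j),$$

evaluated at $\psi_j=\lambda u_j$. All expansions below are identities between functions of $(x,\psi)$. Write $\partial_j=\partial/\partial\psi_j$, and define

$$D_2=\sum_{i,j}(k_i\cdot k_j)\,\partial_i\partial_j,\qquad D_1=\sum_j(2\nabla_{k_j}+\Box u_j)\,\partial_j,\qquad D_0=\Box+\partial_hA(x,0).$$

Then

$$\mathcal R(\tilde g)=D_2G_2+\lambda^{-1}(D_2G_3+D_1G_2)+\lambda^{-2}(D_2G_4+D_1G_3+D_0G_2+q)+O(\lambda^{-3}),$$

where

$$q=-\sum_jG_2(k_j,k_j)\,\partial_j^2a_j+B(x,0)\Big(\sum_ik_i\otimes\partial_ia_i,\ \sum_jk_j\otimes\partial_ja_j\Big).$$

The operator $D_2$ annihilates functions of a single phase, and $D_1G_2=0$ by Equation (2). The first two orders therefore vanish. At the third order, decompose

$$D_0G_2+q=D_0h_0+q_0(x)+\sum_jq_j(x,\psi_j)+\sum_{i<j}q_{ij}(x,\psi_i,\psi_j),$$

where each oscillating term has zero mean in each of its phases.

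Neither $q_0$ nor $q_{ij}$ depends on $h_0$. The term $q_j$ is supported in $\operatorname{supp}E_j$. The term $q_{ij}$ is supported in $\operatorname{supp}E_i\cap\operatorname{supp}E_j$, where $k_i\cdot k_j\ne0$. We can thus solve, in order,

$$D_0h_0=-q_0,\qquad (2\nabla_{k_j}+\Box u_j)\,\partial_jb_j=-q_j,\qquad G_4=-\sum_{i<j}\frac{\partial_i^{-1}\partial_j^{-1}q_{ij}}{2\,k_i\cdot k_j}.$$

The first is a linear wave equation and the second is a transport equation. For any choice of their initial data,

$$\mathcal R(\tilde g)=O(\lambda^{-3}). \tag{A2}$$

We now choose these data. Let a bar denote trace reversal. Since $E_j$ is trace-free and transverse to $k_j$,

$$V(\tilde g)=\lambda^{-2}V_2+O(\lambda^{-3}),\qquad V_2=\operatorname{div}\bar h_0+\sum_j\big(\operatorname{div}\bar a_j+\partial_j\bar b_j(k_j,\cdot)\big).$$

Contraction with $k_j$ maps symmetric tensors onto covectors. We may therefore choose $b_j|_\Sigma$, with zero mean, degree at most $d$ and support in $\operatorname{supp}E_j$, so that each bracket vanishes on $\Sigma$.

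For $h_0$, take $(h_0)_{Ta}=0$ on $\Sigma$, with linearised Cauchy data $(2U_0\gamma_0,\mathcal CY_0)$ to be fixed below. Determine $\partial_T(h_0)_{Ta}$ on $\Sigma$ by $\operatorname{div}\bar h_0=0$.

Now $V_2=0$ on $\Sigma\times\mathbb T^3$. Together with Equation (A2), this gives $\operatorname{Ric}(\tilde g)=O(\lambda^{-2})$ on $\Sigma$. By the Gauss–Codazzi equations, the induced data satisfy

$$\Phi(\tilde\gamma,\tilde K)=\lambda^{-2}\Phi_2(x,\psi)+O(\lambda^{-3}),$$

where $\Phi_2$ has degree at most $2d$ in each phase.

The contributions to $\Phi_2$ of $G_3$, of $G_4$, and of products of $h_0$ with $a_j$ are all $\psi$-derivatives. The mean of $\Phi_2$ is thus $\mathsf L(U_0,Y_0)+\Theta$, where $\Theta$ is compactly supported and depends only on the $a_j$. Set $(U_0,Y_0)=-\mathsf L^{-1}\Theta$, so that this mean vanishes.

Near $|X|=X_1$, the induced data equal $(\gamma_0+2\lambda^{-2}U_0\gamma_0,\ \lambda^{-2}\mathcal CY_0)$. We extend them to all of $\Sigma$ by this formula.

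### 3. Solving the Constraints

Add to $(\tilde\gamma,\tilde K)$ a real, compactly supported correction

$$\sum_{n\ne0}\big(\lambda^{-4}U_n\gamma_0,\ \lambda^{-3}K_n\big)\,e^{i\lambda\sum_jn_ju_j}.$$

Up to $O(\lambda^{-3})$, its only effect on $\Phi$ is to change the $n$-th Fourier coefficient of $\Phi_2$ by

$$\big(2|\xi_n|^2U_n,\ \ i\,[K_n(\xi_n,\cdot)-(\operatorname{tr}K_n)\,\xi_n]\big).$$

By Equation (A1) this map is onto, so every remaining mode of $\Phi_2$ can be cancelled. The corrected data $(\hat\gamma,\hat K)$ have $\Phi=O(\lambda^{-3})$ on $\Sigma\cap\mathcal D$. Outside this set, $\Phi$ has size $\lambda^{-4}$ in every $H^l_{b-2}$.

Next put $\gamma=e^{2U}\hat\gamma$ and $K=\hat K+\mathcal CY$. The conformal transformation laws give

$$e^{2U}\Phi(\gamma,K)=\Phi(\hat\gamma,\hat K)+\mathsf L(U,Y)+\mathcal E(U,Y).$$

The linear part of $\mathcal E$ has order at most two. Its coefficients are built from $\hat\gamma-\gamma_0$, $\nabla\hat\gamma$ and $\hat K$, so they are $O(\lambda^{-1})$ and decay at infinity. The remainder of $\mathcal E$ is at least quadratic in $U$ and the first derivatives of $U$ and $Y$, and contains no second derivatives.

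Use the norm

$$\|(U,Y)\|_*=\sum_{l=0}^2\lambda^{-l}\|(U,Y)\|_{H^{l+2}_b},$$

and the norm $\sum_{l=0}^2\lambda^{-l}\|\cdot\|_{H^l_{b-2}}$ on the target. Then $\mathsf L^{-1}$ is bounded uniformly in $\lambda$, and $\Phi(\hat\gamma,\hat K)$ has norm at most $C\lambda^{-3}$.

On a ball $\|(U,Y)\|_*\le C'\lambda^{-3}$, the $H^3_b$ norm, and hence the weighted $C^1$ norm, is at most a constant times $\lambda^{-2}$. The Sobolev product estimates then show that $\mathcal E$ has Lipschitz constant at most a constant times $\lambda^{-1}$ on this ball.

For $C'$ and then $\lambda$ large, the contraction principle gives a solution of $\Phi(\gamma,K)=0$ with

$$\|(U,Y)\|_*\le C'\lambda^{-3}. \tag{A3}$$

By elliptic regularity, $(U,Y)$ lies in every $H^l_b$. The data are therefore smooth, complete and asymptotically flat.

### 4. Evolution

On each slice of constant $T$ in $\mathcal D$, define

$$\|f\|_{(l)}=\sum_{i\le l}\lambda^{-i}\|D^if\|_{L^2},$$

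where $D$ denotes spatial derivatives. The Sobolev and Moser inequalities [21], applied at length scale $\lambda^{-1}$, hold uniformly in $\lambda$ and $T$ in the following forms:

- $\|f\|_\infty\le C\lambda^{3/2}\|f\|_{(2)}$.
- $\|\mathcal Z(x,y,f)\|_{(3)}\le C\|f\|_{(3)}$, whenever $\mathcal Z$ is smooth, $\mathcal Z(x,y,0)=0$, $y=O(1)$, and $\|f\|_\infty$ is small.

On $\Sigma\cap\mathcal D$, give $g$ the spatial metric $\gamma$ and the components $g_{Ta}=\tilde g_{Ta}$. Determine the time derivative of the spatial metric from $K$, and $\partial_Tg_{Ta}$ from $V(g)=0$. Both are smooth algebraic prescriptions in terms of the data and their first spatial derivatives.

Let $g=\tilde g+w$ be the solution of $\mathcal R(g)=0$ with these data, and put

$$\mathsf E(T)=\|w\|_{(3)}+\|\nabla w\|_{(3)}.$$

Equation (A3), the size of the oscillating correction, and $V(\tilde g)|_\Sigma=O(\lambda^{-3})$ give $\mathsf E(0)\le C\lambda^{-3}$.

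With $\tilde h=\tilde g-g_0$, the difference $w$ obeys

$$g^{cd}\nabla_c\nabla_dw=-\mathcal R(\tilde g)+\mathcal Z(x,\tilde h,\nabla\tilde h,\nabla^2\tilde h,w,\nabla w), \tag{A4}$$

where $\mathcal Z$ is smooth and vanishes when $(w,\nabla w)=0$. The arguments $\tilde h$, $\nabla\tilde h$ and $\nabla^2\tilde h$ are all $O(1)$.

Assume that $\mathsf E\le\lambda^{-2}$ on a time interval. There $|w|+|\nabla w|\le C\lambda^{-1/2}$, so $g$ is Lorentzian, $\nabla g$ is bounded, and the faces of the lens remain spacelike. Divide Equation (A4) by $g^{TT}$, and apply $(\lambda^{-1}D)^l$ for $l\le3$.

By Equation (A2) and the Moser inequality, the right-hand side has $L^2$ norm at most $C(\lambda^{-3}+\mathsf E)$. If $G$ is a principal coefficient, each resulting commutator term has the form

$$(\lambda^{-1}D)^{i}(DG)\,(\lambda^{-1}D)^{l-i}\nabla w,\qquad i<l .$$

Here $DG$ is an $O(1)$ term plus a smooth function vanishing with $(w,\nabla w)$. The product estimate bounds these terms in $L^2$ by $C\mathsf E$. The remaining commutators involve only background curvature and obey the same bound.

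The flux through the spacelike sides has the favourable sign. The energy inequality and Grönwall's lemma therefore give

$$\mathsf E(T)\le C\lambda^{-3},$$

with $C$ independent of $\lambda$. For large $\lambda$ this improves the assumption. Since $w$ stays bounded in $H^4$, the continuation criterion for quasilinear wave equations [21] yields a smooth solution $g_\lambda=g$ on all of $\mathcal D$.

By the first fact in Section A.1, $g_\lambda$ is Ricci-flat. The interior of $\mathcal D$ is a development of $\Sigma\cap\{|X|<X_1\}$, so it embeds in the maximal development of $(\gamma,K)$ [19].

### 5. The Curvature

The Sobolev inequality gives $|w|+|\nabla w|\le C\lambda^{-3/2}$ and $|D\nabla w|\le C\lambda^{-1/2}$. Equation (A4) gives the latter bound for $\partial_T^2w$ as well.

Hence $h=g_\lambda-g_0$ satisfies the $C^1$ and $C^2$ estimates of Proposition 4. Moreover, up to a uniform error $C\lambda^{-1/2}$,

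$$\nabla_a\nabla_bh=-4\sum_j(k_j)_a(k_j)_b\operatorname{Re}[\omega(\lambda u_j)E_j].$$

Write $E_j=c_j\,v_j\otimes v_j$ at a given point. Up to an error of the same size,

$$\begin{aligned}R_{abcd}[g_\lambda]-R_{abcd}[g_0]&=\tfrac12\big(\nabla_b\nabla_ch_{ad}+\nabla_a\nabla_dh_{bc}-\nabla_a\nabla_ch_{bd}-\nabla_b\nabla_dh_{ac}\big)\\&=2\sum_j\operatorname{Re}\big[\omega(\lambda u_j)\,c_j\,(Z_j)_{ab}(Z_j)_{cd}\big].\end{aligned}$$

The last expression acts on $\Lambda^+$ as $\sum_j\omega(\lambda u_j)N_j$, because $\bar Z_j$ is orthogonal to $\Lambda^+$. The invariants $I$ and $J$ are smooth functions of the metric and the curvature, and both of these are bounded. Undoing the rescaling by $\nu_j$ completes the proof. ∎
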